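\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\h{\hbar}
\def\al{\alpha}
\def\ga{\gamma}
\def\om{\omega}
\def\La{\Lambda}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\T{\mathbb T}
\def\K{\mathbb K}
\def\cV{\mathcal V}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\fD{\mathfrak D}
\def\tC{\widetilde{\mathcal C}}
\def\M{\overline{\mathfrak M}}
\def\E{\mathbf e}
\def\ee{\mathrm e}
\def\bp{\mathbf p}
\def\bs{\mathbf s}
\def\ev{\mathrm{ev}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of the Two-Point Gromov-Witten Formulas\\ for Toric Manifolds}
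\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Popa expressed the genus~0 two-point twisted Gromov-Witten invariants of a compact symplectic toric manifold in closed form through hypergeometric series. We derive her formulas, equivariantly and in full generality, from one localization sum and the fact that a rational function without poles is constant. No mirror theorem is assumed: the one-point mirror theorem comes out as a special case. The proof uses no graph spaces, polynomiality conditions, WDVV equations, or quantum Riemann-Roch theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Localization turns the genus~0 Gromov-Witten (GW) invariants of a toric manifold into sums over trees, and mirror formulas evaluate these sums in terms of hypergeometric series. Popa~\cite{Po} found such formulas for twisted invariants with two marked points, with a view to computations in genus~1. In this paper we give a short proof of her formulas which starts from the sum over trees.

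Let $X$ be a compact symplectic toric manifold, viewed as a smooth projective toric variety, and let
$$E=E^+\oplus E^-,\qquad E^+=\bigoplus_{i=1}^aL_i^+,\qquad E^-=\bigoplus_{i=1}^bL_i^-,$$
where the line bundles $L_i^+$ and $(L_i^-)^*$ are nef, and hence globally generated. Denote by $\La\subset H_2(X;\Z)$ the monoid of classes that are non-negative on the K\"ahler cone. For a line bundle or divisor~$L$, put $L(d)=\langle c_1(L),d\rangle$. Let $\pi$ be the projection from the universal curve over $\M_{0,2}(X,d)$, with marked sections $\sigma_1,\sigma_2$ and universal map~$\ev$. The invariants are twisted by the Euler class of the vector bundle
$$\dot\cV=R^0\pi_*\big(\ev^*E^+(-\sigma_1)\big)\oplus R^1\pi_*\big(\ev^*E^-(-\sigma_1)\big),$$
or of the bundle $\ddot\cV$ defined with $\sigma_2$ in place of~$\sigma_1$. The symbols $\cV,Z,\cZ,A,\cY,C$ below all have a one-dot and a two-dot version. \emph{A formula in which they appear without dots stands for both versions.}

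Two-point invariants of projective complete intersections were computed in \cite{BK,Z1,PZ}. The proof for toric manifolds in \cite{Po} has three ingredients: a recursion, a polynomiality condition established on graph spaces and on spaces of polynomial maps, and the one-point mirror theorem of \cite{LLY}. Gholampour and Tseng~\cite{GT} gave a shorter route. They reduce two-point series to one-point series by the WDVV equation, as in \cite[Section~1]{Gi3}, and obtain the latter from a mirror theorem by differentiation and Birkhoff factorization. The first step is brief and works for every target, but the second rests on the mirror theorem. That theorem has been proved with graph spaces \cite{Gi1,Gi2,LLY}, with quasimap graph spaces \cite{CK}, with the Lagrangian cone and quantum Riemann-Roch \cite{Br,CCIT}, and with shift operators \cite{Ir}. In the last two approaches, $E^+$ is handled separately by quantum Lefschetz \cite{CG}. We need none of these tools. Our only inputs from GW theory are virtual localization on $\M_{0,2}(X,d)$ and the compatibility of virtual classes with forgetting a marked point.

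\subsection{The result and the method}

Let $\Delta\in H^*(X\times X)$ be the class of the diagonal and $\eta\in H^*(X)$. With push-forwards taken against the virtual class of $\M_{0,2}(X,d)$, set\footnote{The series $\dot Z$ is written in \cite{Po} with a third marked point, which the string equation removes.}
\begin{equation}\label{Z_e}
\begin{split}
Z(\h_1,\h_2,Q)&=\frac{\Delta}{\h_1+\h_2}+\sum_{d\in\La-0}Q^d\,(\ev_1\times\ev_2)_*\frac{e(\cV)}{(\h_1-\psi_1)(\h_2-\psi_2)},\\
Z_\eta(\h,Q)&=\eta+\sum_{d\in\La-0}Q^d\,\ev_{1*}\frac{e(\cV)\,\ev_2^*\eta}{\h-\psi_1}.
\end{split}
\end{equation}
Let $H_1,\dots,H_k$ be a basis for $H^2(X;\Z)$ and $\nu(d)=\langle c_1(TX)-c_1(E^+)+c_1(E^-),d\rangle$.

\begin{thm}[{\cite[Theorems 1.2 and 3.5]{Po}}]\label{main_thm}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\Delta=\sum_j\eta_j\otimes\check\eta_j$, then
$$\dot Z(\h_1,\h_2,Q)=\frac1{\h_1+\h_2}\sum_j\dot Z_{\eta_j}(\h_1,Q)\otimes\ddot Z_{\check\eta_j}(\h_2,Q).$$
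\item If $\nu\ge0$ on $\La$, then for every $\bp\in(\Z^{\ge0})^k$
$$Z_{H^\bp}(\h,Q)=\ee^{-\mu/\h}\,\cY_\bp(x,\h,q)\big|_{\al=0,\,x=H},$$
where the explicit series $\mu$, $\cY_\bp$ and the mirror map $q\mapsto Q$ are those of Section~\ref{constr_sec}.
\end{enumerate}
\end{thm}

This is the specialization at $\al=0$ of the equivariant Theorems~\ref{two_thm} and~\ref{one_thm}.

At a torus fixed point, the coefficients of the equivariant series are rational functions of~$\h$. Givental's recursion \cite{Gi1,Gi2} controls their poles away from $\h=0$. About the pole at $\h=0$ we prove only that it disappears after multiplication by $\ee^{-\xi/\h}$, for some scalar series~$\xi$. This is enough to compare the GW series with the hypergeometric ones. Their exponents need not be computed, because the behavior at $\h=\infty$ forces them to agree.

The exponential form of the singularity is not new. For GW series it appears in \cite{Gi3} and~\cite{Z2}. Milanov \cite[Theorem~1.1]{Mi}, in work on convergence, recently resummed the trees for the untwisted $J$-function of a GKM manifold; our formula~\eqref{resum_e} is the twisted two-point form of his, obtained by the same resummation. For projective hypersurfaces, Zagier and Zinger~\cite{ZZ} deduced the exponential form of the hypergeometric series from its differential equation, as we do in Section~\ref{Y_sec}. Replacing polynomiality by a condition at $\h=0$ is the idea of \cite{Br,CCIT}, where the condition is membership in a twisted Lagrangian cone. The scheme of transforming a series and then invoking uniqueness comes from \cite{Gi1,Z1,Po}, and our uniqueness lemma is analogous to the one for Baker-Akhiezer functions~\cite{Kr}. Our contribution is to show that the scalar condition, with an unknown exponent, replaces both polynomiality and the mirror theorem.

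\subsection{Outline of the paper}

Section~\ref{toric_sec} lists the standard toric facts that we use. Section~\ref{equiv_sec} constructs the explicit series and states the equivariant theorems. In Section~\ref{outline_sec} we deduce these theorems from four lemmas, which are proved in Sections~\ref{unique_sec}--\ref{Y_sec}.

\section{Background on toric manifolds}\label{toric_sec}

The facts in this section can be found in \cite{CLS} and \cite{Gi2}. Let $D_1,\dots,D_N$ be the toric divisors of~$X$. The torus $\T=(\mathbb C^*)^N$ acts on $X$, and $H^*_\T(X)$ is free over $\Q[\al]=\Q[\al_1,\dots,\al_N]$. It is generated as an algebra by lifts $x_1,\dots,x_k$ of $H_1,\dots,H_k$. The equivariant first Chern classes of $\mathcal O(D_j)$ and~$L_i^\pm$, linearized as in \cite{Po}, have the form
\begin{equation}\label{u_e}
u_j=\sum_{r=1}^km_{rj}x_r-\al_j,\qquad \lambda_i^\pm=\sum_{r=1}^k\ell^\pm_{ri}x_r,\qquad m_{rj},\ell^\pm_{ri}\in\Z.
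\end{equation}
There is an equivariant Euler sequence $0\to\mathcal O^{\oplus k}\to\bigoplus_j\mathcal O(D_j)\to TX\to0$.

We identify $H_2(X;\Z)$ with $\Z^k$ using the $H_r$, and write $d'\preceq d$ if $d-d'\in\La$. An element of $\La$ has finitely many predecessors in~$\La$, so we can argue by induction on~$d$. For a ring $R$, we denote by $R[[\La]]$ the ring of series $F=\sum_{d\in\La}[F]_d\,Q^d$ with $[F]_d\in R$; the variable will sometimes be~$q$.

The fixed points of $X$ are indexed by certain $k$-element subsets $I\subset\{1,\dots,N\}$, and the point~$I$ lies on $D_j$ exactly when $j\notin I$. Equivariant classes on $X$ and on $X\times X$ are determined by their restrictions to fixed points. We write $\eta(I)$ for the restriction of $\eta$ to~$I$, and $\phi_I$ for the equivariant class of the point. If $j\in I$, then $u_j(I)=0$. The remaining $u_j(I)$ are the weights of $T_IX$ and are linearly independent. The $D_i$ with $i\in I$ form a basis for $H^2(X;\Z)$ in which every nef class has non-negative coordinates. Hence
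\begin{equation}\label{LaI_e}
\La_I=\{d\in\Z^k: D_i(d)\ge0~\text{for all}~i\in I\}\subset\La.
\end{equation}

For each $j\notin I$, there is one invariant curve through $I$ with tangent weight $u_j(I)$. It is a~$\P^1$, and its other fixed point satisfies $I'=(I\cap I')\cup\{j\}$. An \textsf{edge} $\ga:I\to I'$ is a cover $\ga:\P^1\to X$ of such a curve, of some degree $m_\ga\ge1$, totally ramified at $0\mapsto I$ and $\infty\mapsto I'$. The tangent weights of its domain are $\om_\ga=u_j(I)/m_\ga$ at $0$ and $-\om_\ga$ at~$\infty$. Its class $d_\ga\in\La_I-0$ satisfies
\begin{equation}\label{edge_e}
x(I')=x(I)-\om_\ga d_\ga,\qquad D_j(d_\ga)=m_\ga,\qquad D_i(d_\ga)=0\quad\text{for}~i\in I\cap I'.
\end{equation}
By linear independence of the tangent weights, the $\om_\ga$ of the edges leaving $I$ are distinct and nonzero. Since $-u_j(I)$ is a weight of $T_{I'}X$, we also have
\begin{equation}\label{distinct_e}
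\om_\ga\neq\om_{\ga'}\qquad\text{whenever $\ga$ ends where $\ga'$ starts.}
\end{equation}

\section{Equivariant theorems}\label{equiv_sec}

Let $\cZ$ and $\cZ_\eta$, for $\eta\in H^*_\T(X)$, be given by \eqref{Z_e} in equivariant cohomology. We write $\E$ for the equivariant Euler class. The symbol $O(\h^{-n})$ always refers to the expansion of each coefficient of a series at $\h=\infty$.

\subsection{Construction of the explicit series}\label{constr_sec}

In this subsection the $x_r$ are free variables, and $u_j,\lambda_i^\pm$ are the linear forms~\eqref{u_e}. Put
$$(w)_n=\prod_{s=1}^n(w+s\h)\quad\text{if}~n\ge0,\qquad (w)_n=\prod_{s=n+1}^0(w+s\h)^{-1}\quad\text{if}~n<0.$$
With $\epsilon=0$ in the one-dot version and $\epsilon=1$ in the two-dot version, let
\begin{equation}\label{Y_e}
A_d(x,\h)=\frac{\prod_{i=1}^a(\lambda_i^+-\epsilon\h)_{L_i^+(d)}}{\prod_{j=1}^N(u_j)_{D_j(d)}\ \prod_{i=1}^b(\lambda_i^--\epsilon\h)_{L_i^-(d)}},\qquad
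\cY(x,\h,q)=\sum_{d\in\La}A_d(x,\h)\,q^d.
\end{equation}
Since $(w)_{n+n'}=(w)_n\,(w+n\h)_{n'}$,
\begin{equation}\label{shift_e}
A_{d+d'}(x,\h)=A_d(x,\h)\,A_{d'}(x+\h d,\h).
\end{equation}

For the rest of this subsection, assume that $\nu\ge0$ on~$\La$. Give $\al_j,x_r,\h$ degree~1 and $q^d$ degree~$\nu(d)$. Then $\cY$ is homogeneous of degree~0, and each $A_d$ expands in $\Q[\al,x][[\h^{-1}]]$. Therefore
\begin{equation}\label{mu_e}
\dot\cY=\dot I_0(q)\Big(1+\frac\mu\h+O(\h^{-2})\Big),\qquad \mu=G(q)+\sum_{r=1}^kx_rf_r(q)+\sum_{j=1}^N\al_jg_j(q),
\end{equation}
where $\dot I_0-1,G,f_r,g_j\in\Q[[\La]]$ have no constant term.\footnote{These are the series of the same names in \cite{Po}; see Remark~5.1 there. In the expanded expression \cite[(5.1)]{Po} for $g_j$, the condition $D_j(d)<-1$ should read $D_j(d)\le-1$.} The \textsf{mirror map} is the invertible change of variables $Q_r=q_r\ee^{f_r(q)}$.

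Let $\theta_r=q_r\,\partial/\partial q_r$ and $\nabla_r=x_r+\h\theta_r$. For $\bp\in(\Z^{\ge0})^k$, put $|\bp|=\sum_rp_r$, and let $\mathbf 1_r$ be the $r$-th unit vector. Following \cite[Section~4.1]{Po}, start from $\widetilde\fD^{\mathbf 0}\cY=\cY$ and define inductively
$$\fD^\bp\cY=\sum_{|\bs|=|\bp|}\big(B_{|\bp|}^{-1}\big)_{\bp\bs}\,\widetilde\fD^\bs\cY,\qquad
\widetilde\fD^\bp\cY=\frac1{|\supp\bp|}\sum_{r\in\supp\bp}\nabla_r\,\fD^{\bp-\mathbf 1_r}\cY\quad(\bp\neq\mathbf 0),$$
where $(B_n)_{\bp\bs}$, for $|\bp|=|\bs|=n$, is the coefficient of $x^\bs\h^0$ in $\widetilde\fD^\bp\cY$. By induction, both series are homogeneous of degree $|\bp|$ and reduce to $x^\bp$ at $q=0$. Thus $B_n$ is the identity at $q=0$ and so is invertible. Its entries have degree~0 and so do not involve~$\al$.

\begin{lmm}\label{constr_lmm}
There are unique $\tC^{(r)}_{\bp,\bs}\in\Q[\al][[\La]]$, for $r\ge0$ and $r+|\bs|\le|\bp|$, such that
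\begin{equation}\label{Yp_e}
\cY_\bp:=\sum_{r,\bs}\tC^{(r)}_{\bp,\bs}\,\h^{|\bp|-r-|\bs|}\,\fD^\bs\cY=x^\bp+O(\h^{-1}).
\end{equation}
The series $\tC^{(r)}_{\bp,\bs}$ is homogeneous of degree $r$, and $\tC^{(0)}_{\bp,\bs}=\delta_{\bp,\bs}$. Moreover, $\fD^\bp\cY=\nabla^\bp\cY$ and $\tC^{(r)}_{\bp,\bs}=0$ for all $r\ge1$ in the following two cases:
\begin{enumerate}[label=(\roman*)]
\item $\cY=\dot\cY$, $|\bp|<b$, and $L_i^-(d)<0$ for all $i$ and all $d\in\La-0$;
\item $\cY=\ddot\cY$, $|\bp|<a$, and $L_i^+(d)>0$ for all $i$ and all $d\in\La-0$.
\end{enumerate}
\end{lmm}

\begin{proof}
For $t+|\bs|\le|\bp|$, discard the negative powers of $\h$ from $\h^t\fD^\bs\cY$. What remains is a polynomial in $x,\h$ of degree at most $|\bp|$ which reduces to $\h^tx^\bs$ at $q=0$. These polynomials therefore form a basis, over $\Q[\al][[\La]]$, for all polynomials of degree at most~$|\bp|$. This gives existence and uniqueness, and uniqueness gives homogeneity.

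Now reduce modulo the elements of $\Q[\al][[\La]]$ of positive degree. By induction, $\widetilde\fD^\bp\cY$ becomes $O(1)$, so that $\fD^\bp\cY$ becomes $x^\bp+O(\h^{-1})$. Uniqueness still holds over the quotient ring, and gives $\tC^{(0)}_{\bp,\bs}=\delta_{\bp,\bs}$.

In cases (i) and (ii), the numerator of each $A_d$ with $d\neq0$ has more than $|\bp|$ factors $\lambda_i^\pm$ free of~$\h$. Hence $\nabla^\bs\cY=x^\bs+O(\h^{-1})$ for all $|\bs|\le|\bp|$. Each $B_n$ with $n\le|\bp|$ is then the identity, and uniqueness gives the last claim.
\end{proof}

Comparing the coefficients of the non-negative powers of $\h$ in \eqref{Yp_e} gives the linear system that defines $\tC^{(r)}_{\bp,\bs}$ in \cite[Section~4.1]{Po}. So $\dot\cY_\bp$ and $\ddot\cY_\bp$ are exactly the series used there.

\subsection{Statements}

\begin{thm}[{\cite[Theorem 4.6]{Po}}]\label{two_thm}
If $\sum_j\eta_j\otimes\check\eta_j$ is the equivariant class of the diagonal, then
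$$(\h_1+\h_2)\,\dot\cZ(\h_1,\h_2,Q)=\sum_j\dot\cZ_{\eta_j}(\h_1,Q)\otimes\ddot\cZ_{\check\eta_j}(\h_2,Q).$$
\end{thm}

\begin{thm}[{\cite[Theorem 4.8]{Po}}]\label{one_thm}
If $\nu\ge0$ on $\La$ and $Q$ is related to $q$ by the mirror map, then for all $\bp\in(\Z^{\ge0})^k$
$$\dot\cZ_{x^\bp}(\h,Q)=\ee^{-\mu/\h}\,\dot\cY_\bp(x,\h,q),\qquad \ddot\cZ_{x^\bp}(\h,Q)=\ee^{-\mu/\h}\,\ddot\cY_\bp(x,\h,q).$$
\end{thm}

The other assertions of \cite[Theorem~4.8]{Po} concern only the explicit series and are contained in Lemma~\ref{constr_lmm}. The first formula with $\bp=\mathbf 0$ is the one-point mirror theorem. All coefficients in both theorems lie in unlocalized equivariant cohomology, so setting $\al=0$ yields Theorem~\ref{main_thm}.

\section{Proofs}

\subsection{Outline}\label{outline_sec}

\begin{dfn}\label{reg_dfn}
Let $\K\supset\Q(\al)$ be a field. Fix $c_\ga\in\K$ for each edge~$\ga$, and $\xi_I\in\K[[\La]]$ without constant term for each fixed point~$I$. A collection $F=(F_I)$ of series in $\K(\h)[[\La]]$ is \textsf{$(c,\xi)$-regular} if the following hold for every~$I$.
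\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Away from $\h=0,\infty$, the coefficients of $F_I$ have at most simple poles, located at the points $-\om_\ga$ for $\ga:I\to I'$, and
$$\Res_{\h=-\om_\ga}F_I=c_\ga\,Q^{d_\ga}F_{I'}(-\om_\ga).$$
\item\label{R2} The coefficients of $\ee^{-\xi_I/\h}F_I$ have no pole at $\h=0$.
\end{enumerate}
\end{dfn}

The value $F_{I'}(-\om_\ga)$ exists by \eqref{distinct_e}. We identify a cohomology-valued series with the collection of its restrictions to the fixed points. The constants $c_\ga$ that we need are
\begin{equation}\label{C_e}
C_\ga=\Res_{\h=-\om_\ga}A_{d_\ga}(x(I),\h),\qquad \ga:I\to I'.
\end{equation}

\begin{lmm}\label{unique_lmm}
Let $F$ be $(c,\xi)$-regular and $F'$ be $(c,\xi')$-regular. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item $\xi=\xi'$ and $F-F'=O(\h^{-1})$, or
\item $F$ and $F'$ are both $1+O(\h^{-2})$.
\end{enumerate}
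Then $F=F'$ and $\xi=\xi'$.
\end{lmm}

\begin{lmm}\label{trans_lmm}
The $(c,\xi)$-regular series in $q$ form a $\K[\h][[\La]]$-module preserved by each~$\nabla_r$. If $F$ lies in this module, then $\ee^{-\mu/\h}F$, rewritten in $Q$ by the mirror map, is $(c,\xi-\mu)$-regular.
\end{lmm}

\begin{lmm}\label{Z_lmm}
There is a collection $\xi$, the same in both versions, such that every $\cZ_\eta$ is $(C,\xi)$-regular. For each fixed point $J$, so is $(\h+\h_2)\,\cZ(\h,\h_2,Q)|_{X\times J}$, over $\K=\Q(\al,\h_2)$.
\end{lmm}

\begin{lmm}\label{Y_lmm}
There is a collection $\zeta$, the same in both versions, such that $\cY$ is $(C,\zeta)$-regular as a series in~$q$.
\end{lmm}

\begin{proof}[Proof of Theorem~\ref{two_thm}]
Restrict both sides to $X\times J$. By Lemmas~\ref{Z_lmm} and~\ref{trans_lmm}, they are $(\dot C,\xi)$-regular in~$\h_1$. Since $\sum_j\eta_j(I)\check\eta_j=\phi_I$, their values at the point $(I,J)$ and $\h_1=\infty$ are
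$$\phi_I(J)+\sum_{d\in\La-0}Q^d\int_{[\M_{0,2}(X,d)]^{\rm vir}}\frac{\E(\dot\cV)\,\ev_1^*\phi_I\,\ev_2^*\phi_J}{\h_2-\psi_2}
\qquad\text{and}\qquad \ddot\cZ_{\phi_I}(\h_2,Q)\big|_J.$$
Interchanging the marked points shows that these are equal. Lemma~\ref{unique_lmm}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one_thm}]
By Lemmas~\ref{Y_lmm} and~\ref{trans_lmm}, each $\ee^{-\mu/\h}\cY_\bp$ is $(C,\zeta-\mu)$-regular as a series in~$Q$. Since $\dot\cY_{\mathbf 0}=\dot\cY/\dot I_0$, equation~\eqref{mu_e} gives $\ee^{-\mu/\h}\dot\cY_{\mathbf 0}=1+O(\h^{-2})$. We also have $\dot\cZ_1=1+O(\h^{-2})$. Indeed, for $d\neq0$ the map $\ev_1$, the bundle $\dot\cV$, and the virtual class are pulled back from $\M_{0,1}(X,d)$ along a map with one-dimensional fibers, so $\ev_{1*}\E(\dot\cV)=0$. Lemma~\ref{unique_lmm}(b) now gives $\xi=\zeta-\mu$.

Thus, in both versions, $\cZ_{x^\bp}$ and $\ee^{-\mu/\h}\cY_\bp$ are $(C,\xi)$-regular and of the form $x^\bp+O(\h^{-1})$. They are equal by Lemma~\ref{unique_lmm}(a).
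\end{proof}

\begin{rmk}
The proof applies to any combination of the $\nabla^\bs\cY$ over $\Q[\al,\h][[\La]]$ that equals $x^\bp+O(\h^{-1})$. For $X=\prod_r\P^{N_r-1}$, $E=0$, and $p_r<N_r$, one such combination is $\nabla^\bp\cY$, and $\mu=0$. Together with Theorem~\ref{two_thm}, this gives \cite[Theorem~1.1]{Po}.
\end{rmk}

\subsection{Uniqueness and transforms}\label{unique_sec}

\begin{proof}[Proof of Lemma~\ref{unique_lmm}]
The coefficient $[F_I]_0$ has no finite poles, so it equals 1 in case~(b). Suppose that $(F,\xi)$ and $(F',\xi')$ agree in all degrees $d'\prec d$. Then, in either case,
$$\big[\ee^{-\xi_I/\h}F_I-\ee^{-\xi'_I/\h}F'_I\big]_d=[F_I-F'_I]_d-\frac{[\xi_I-\xi'_I]_d}{\h}.$$
The left side has no pole at $0$ by~\ref{R2}. The right side has no other finite pole, because the residues in~\ref{R1} depend only on lower degrees. It also vanishes at~$\infty$, so it is zero. In case~(b), its coefficient of $\h^{-1}$ gives $[\xi_I]_d=[\xi'_I]_d$. In both cases $[F_I]_d=[F_I']_d$ follows.
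\end{proof}

\begin{proof}[Proof of Lemma~\ref{trans_lmm}]
Both conditions are linear over $\K[\h][[\La]]$. They are preserved by $\nabla_r$ because of the operator identities
$$\big(x_r(I)-\om_\ga\theta_r\big)\circ q^{d_\ga}=q^{d_\ga}\circ\big(x_r(I')-\om_\ga\theta_r\big),\qquad
\ee^{-\xi_I/\h}\circ\nabla_r\circ\ee^{\xi_I/\h}=\nabla_r+(\theta_r\xi_I),$$
the first of which follows from \eqref{edge_e}. For $\ee^{-\mu/\h}F$, condition \ref{R2} is immediate. Condition~\ref{R1} holds because \eqref{edge_e} gives $\mu(I)-\mu(I')=\om_\ga\,d_\ga\cdot f(q)$, and so $\ee^{\mu(I)/\om_\ga}q^{d_\ga}=Q^{d_\ga}\ee^{\mu(I')/\om_\ga}$.
\end{proof}

\subsection{Regularity of the GW series}

Let $\cZ_{IJ}(\h_1,\h_2)$ be the restriction of $\cZ$ to $(I,J)$. The fixed loci contributing to it correspond to trees $\Gamma$ with vertices $v$ labeled by fixed points $I_v$ and edges labeled by covers $\ga$ as in Section~\ref{toric_sec}. Two vertices $v_1,v_2$, possibly equal, carry the marked points and are labeled $I,J$. At a vertex~$v$, let $w_1,\dots,w_n$ be the tangent weights of the adjacent edges, together with $\h_1$ if $v=v_1$ and $\h_2$ if $v=v_2$. Put
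$$\langle v\rangle=\frac{(w_1^{-1}+\dots+w_n^{-1})^{n-3}}{w_1\cdots w_n};$$
for $n\ge3$, this is the integral of $\prod_i(w_i-\psi_i)^{-1}$ over $\M_{0,n}$. Write $\chi=H^0-H^1$, and $\E^\times$ for the Euler class with zero weights omitted. The virtual localization formula \cite{Ko,GP}, worked out for toric manifolds in \cite{Sp,Liu}, states that
\begin{equation}\label{loc_e}
\cZ_{IJ}=\E(T_IX)\,\E(T_JX)\sum_\Gamma\frac{\E(\cV)|_\Gamma}{|\Aut\Gamma|}\prod_\ga\frac{Q^{d_\ga}}{m_\ga\,\E^\times\big(\chi(\ga^*TX)\big)}\prod_v\E(T_{I_v}X)^{\deg v-1}\langle v\rangle.
\end{equation}
Here $\deg v$ is the number of edges at $v$, and $\E(\cV)|_\Gamma$ is a scalar, computed below. The tree without edges accounts for the term $\Delta/(\h_1+\h_2)$.

\begin{proof}[Proof of Lemma~\ref{Z_lmm}]
Orient the edges of $\Gamma$ away from $v_1$, and call the path from $v_1$ to $v_2$ the \textsf{spine}. We first show that
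\begin{equation}\label{tree_e}
\cZ_{IJ}=\E(T_JX)\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_{\ga\text{ on the spine}}\!\!C_\ga Q^{d_\ga}\prod_{\ga\text{ off the spine}}\!\!\dot C_\ga Q^{d_\ga}\ \prod_v\langle v\rangle.
\end{equation}
For a genus~0 map $\rho$ and a smooth point $y$ of its domain, let
$$V_y(\rho)=H^0\big(\rho^*E^+(-y)\big)\oplus H^1\big(\rho^*E^-(-y)\big);$$
the other two cohomology groups vanish by global generation. If a node $y'$ splits $\rho$ into $\rho_1$, which contains~$y$, and~$\rho_2$, the exact sequence
$$0\to\rho_2^*E(-y')\to\rho^*E(-y)\to\rho_1^*E(-y)\to0$$
gives $\E(V_y(\rho))=\E(V_y(\rho_1))\,\E(V_{y'}(\rho_2))$. Constant maps have $V_y=0$. Hence $\E(\cV)|_\Gamma=\prod_\ga\E(V_y(\ga))$, where $y=\infty$ if $\cV=\ddot\cV$ and $\ga$ is on the spine, and $y=0$ otherwise. Next, $\E(T_IX)\prod_v\E(T_{I_v}X)^{\deg v-1}$ has one factor for the starting point of each edge. So an edge $\ga$ contributes $Q^{d_\ga}$ times
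\begin{equation}\label{edgefactor_e}
\frac{\E(V_y(\ga))}{m_\ga\,\E^\times\big(\chi(\ga^*TX(-0))\big)},
\end{equation}
where $(-0)$ denotes the twist by the point $0\in\P^1$.

If $L$ is a line bundle on the domain of $\ga$, of degree $n$ and with weight $w$ at $0$, then $\chi(L(-0))$ and $\chi(L(-\infty))$ have Euler classes $(w)_n$ and $(w-\h)_n$, evaluated at $\h=-\om_\ga$. Say $\ga$ leaves the fixed point $K$ in the direction~$j$. By the Euler sequence, the weights in \eqref{edgefactor_e} are the linear factors of $A_{d_\ga}(x(K),\h)$ at $\h=-\om_\ga$. The only one omitted by $\E^\times$ is $u_j(K)+m_\ga\h=m_\ga(\h+\om_\ga)$. Therefore \eqref{edgefactor_e} is the residue $\dot C_\ga$ if $y=0$, and $\ddot C_\ga$ if $y=\infty$. This proves~\eqref{tree_e}.

Call a branch of $\Gamma$ at $v_1$ a \textsf{tail} if its first edge is off the spine. The weight of a tail is the product of the factors in \eqref{tree_e} for its edges and its vertices other than~$v_1$, divided by the number of its automorphisms. For an edge $\ga$ leaving $I$, let $\om_\ga t_\ga$ be the total weight of all tails with first edge~$\ga$. The series $t_\ga\in Q^{d_\ga}\Q(\al)[[\La]]$ does not depend on $J$ and is the same in both versions. Define $\xi_I$ as the unique series without constant term such that
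$$\xi_I=\varphi(\xi_I),\qquad\text{where}\quad\varphi(s)=\sum_{\ga\text{ leaving }I}t_\ga\,\ee^{s/\om_\ga}.$$
The Lagrange inversion formula gives
\begin{equation*}
\begin{split}
\ee^{z\xi_I}&=1+\sum_{n\ge1}\frac1{n!}\,\frac{d^{n-1}}{ds^{n-1}}\Big(z\,\ee^{zs}\varphi(s)^n\Big)\Big|_{s=0}\\
&=z\sum_{n\ge0}\frac1{n!}\sum_{\ga_1,\dots,\ga_n}t_{\ga_1}\cdots t_{\ga_n}\big(z+\om_{\ga_1}^{-1}+\dots+\om_{\ga_n}^{-1}\big)^{n-1}.
\end{split}
\end{equation*}
Apart from its tails, $v_1$ carries exactly two weights, $\h_1$ and~$w$. Here $w=\h_2$ if $v_1=v_2$, and otherwise $w=\om_\ga$ for the first edge $\ga$ of the spine. Take $z=\h_1^{-1}+w^{-1}$. The last formula shows that $\langle v_1\rangle$ times the weights of the tails, summed over all unordered collections of tails with their symmetry factors, equals
$$\frac{\ee^{z\xi_I}}{\h_1wz}=\frac{\ee^{\xi_I/\h_1+\xi_I/w}}{\h_1+w}.$$
If the spine starts with $\ga:I\to I'$, the part of $\Gamma$ beyond $\ga$ is an arbitrary tree for $\cZ_{I'J}$, with $-\om_\ga$ in place of~$\h_1$. Hence
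\begin{equation}\label{resum_e}
\ee^{-\xi_I/\h_1}\cZ_{IJ}(\h_1,\h_2)=\frac{\ee^{\xi_I/\h_2}\,\phi_I(J)}{\h_1+\h_2}+\sum_{\ga:I\to I'}\frac{\ee^{\xi_I/\om_\ga}\,C_\ga Q^{d_\ga}}{\h_1+\om_\ga}\,\cZ_{I'J}(-\om_\ga,\h_2).
\end{equation}
After multiplication by $\h_1+\h_2$, both \ref{R1} and \ref{R2} can be read off from this identity. Finally, multiply \eqref{resum_e} by $\h_2\,\eta(J)/\E(T_JX)$, sum over $J$, and let $\h_2\to\infty$. This gives the same identity for $\cZ_\eta$, with $\eta(I)$ as the first term on the right, so $\cZ_\eta$ is $(C,\xi)$-regular as well.
\end{proof}

\subsection{Regularity of the explicit series}\label{Y_sec}

\begin{proof}[Proof of Lemma~\ref{Y_lmm}]
Both conditions come from \eqref{shift_e}. For $d\in\La$, the function $A_d$ is a polynomial divided by $\prod_j\prod_{s=1}^{D_j(d)}(u_j+s\h)$. So the poles of $A_d(x(I),\h)$ are of the kind allowed in~\ref{R1}. If $D_i(d)<0$, the numerator contains~$u_i$. Thus $A_d(x(I),\h)=0$ unless $d\in\La_I$.

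Let $\ga:I\to I'$ be an edge in the direction $j$, and put $d'=d-d_\ga$. If $d'\in\La$, then $A_{d'}$ is regular at $(x(I'),-\om_\ga)$ by \eqref{distinct_e}. Applying \eqref{shift_e} to $d_\ga+d'$ and using \eqref{edge_e}, we get
$$\Res_{\h=-\om_\ga}A_d(x(I),\h)=C_\ga\,A_{d'}(x(I'),-\om_\ga).$$
If $d'\notin\La$, then $d'\notin\La_{I'}$ by \eqref{LaI_e}. By \eqref{edge_e}, either $D_j(d)<m_\ga$ or $D_i(d)<0$ for some $i\in I\cap I'$. In both cases $A_d(x(I),\h)$ has no pole at $-\om_\ga$. This proves~\ref{R1}.

For \ref{R2}, expand the coefficients of $Y=\cY(x(I),\h,q)$ as Laurent series at $\h=0$. Let $\{\beta_i\}_{i\in I}$ be the basis of the monoid $\La_I$ dual to $\{D_i\}_{i\in I}$, and put
$$R_i(x,\h)=(u_i+\h)\,A_{\beta_i}(x,\h).$$
The denominator of $R_i$ involves only the $u_j$ with $j\notin I$, so $R_i$ has a Taylor series at $(x(I),0)$. By \eqref{shift_e}, for $d\in\La_I$,
$$\h\,D_i(d+\beta_i)\,[Y]_{d+\beta_i}=R_i\big(x(I)+\h d,\h\big)\,[Y]_d.$$
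Let $\partial_i$ be the derivation $q^d\mapsto D_i(d)\,q^d$, and $\theta=(\theta_1,\dots,\theta_k)$. The last equation says that
$$\h\,\partial_iY=q^{\beta_i}R_i\big(x(I)+\h\theta,\h\big)\,Y,$$
where the Taylor series of $R_i$ converges $\h$-adically in each degree~$d$. Write $Y=\ee^{S/\h}$, so that $S\in\Q(\al)((\h))[[\La_I]]$ has no constant term. Since $Y^{-1}\circ\h\theta\circ Y=(\theta S)+\h\theta$, division by $Y$ gives
\begin{equation}\label{S_e}
\partial_iS=q^{\beta_i}R_i\big(x(I)+(\theta S)+\h\theta,\h\big)\cdot1\qquad\text{for all}~i\in I.
\end{equation}
Given $d\in\La_I-0$, choose $i\in I$ with $D_i(d)>0$. The coefficient of $q^d$ on the left is $D_i(d)[S]_d$. On the right, it is an $\h$-adically convergent sum of polynomials in $\h$ and the $[S]_{d'}$ with $d'\prec d$. By induction, no coefficient of $S$ has a pole at $\h=0$. With $\zeta_I=S|_{\h=0}$, the same is then true of $\ee^{-\zeta_I/\h}Y=\ee^{(S-\zeta_I)/\h}$. This proves~\ref{R2}.

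At $\h=0$, the equations \eqref{S_e} become $\partial_i\zeta_I=q^{\beta_i}R_i(x(I)+\theta\zeta_I,0)$, and they determine $\zeta_I$ by the same induction. By \eqref{Y_e}, $R_i(x,0)$ does not depend on~$\epsilon$. Hence $\zeta_I$ is the same in both versions.
\end{proof}

\end{document}
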